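# Energy law for the existence of solitons in nuclear collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time-dependent density functional calculations suggest that nuclei behave as solitons in a window of incident energy, and that the spin-orbit and momentum-dependent forces suppress this behavior. We prove an explicit law for this window for the three-dimensional Skyrme equations, at any impact parameter. The relative velocity $v$ is large, and the strengths $\lambda$ and $\mu$ of the momentum-dependent and spin-orbit forces are at most of order $1/v$. Up to a controlled remainder, the number of nucleons lost from a bound state is $K_0v^{-2}+2K_{02}\lambda+K_2\lambda^2v^2+K_1\mu^2$, with coefficients given by the bound states. Consequently there is an optimal incident energy, proportional to $1/\lambda$, but no exactly transparent one. The momentum-dependent force closes the window at high energy. The spin-orbit force adds an energy-independent loss that the other forces cannot cancel.

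## I. Introduction

Two colliding nuclei can produce a new element only if they fail to pass through each other unchanged. A self-bound nucleus in uniform motion is a solitary wave of the nuclear time-dependent density functional theory (TDDFT). It is a soliton if it also leaves a collision in its original internal state.

Iwata [1] simulated $^4{\rm He}+{}^8{\rm He}$ with the terms of the Skyrme force switched on and off. He found that transparency is best at an intermediate energy, attributed its suppression to the spin-orbit and momentum-dependent terms, and proposed a transparent incident energy. Later work extended these calculations to heavier nuclei [2,3]. Spin-orbit dissipation has also been studied in Refs. [4–6]. All this evidence is numerical.

Analytical results concern simpler equations. A one-dimensional contact model has exact two-soliton solutions [7]. For the scalar nonlinear Schrödinger equation, Abou Salem, Fröhlich and Sigal [8] proved that fast solitary waves survive up to times $c\delta\log v$ with an $L^2$ error $O(v^{-(1-\delta)/2})$. That is an upper bound, for forces without momentum dependence, and it gives no window. The eikonal phase, including its spin-orbit part, goes back to Glauber [9]. Rigorous high-velocity limits are known for potential scattering [10], Hartree–Fock scattering [11] and semilinear wave packets [12]. They do not cover the Skyrme equations, whose nonlinearity contains second derivatives.

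In this paper the Skyrme equations are solved through a fast collision with a rigorous error bound. This gives the leading term of the soliton defect, matching upper and lower bounds, and the optimal energy. The result is asymptotic: the momentum-independent force has its full strength, while the gradient forces are weak. Their allowed range contains the optimum and the order-one loss of the soliton above it. The bound states are taken as given, as in Ref. [8].

## II. Analytical setting

### A. Ion reaction

We take two nuclei $a=\pm$ with $N_a$ nucleons, each containing both protons and neutrons. Units are such that $\hbar=m=1$. The velocities are $av\mathbf e/2$, where $\mathbf e$ is a unit vector, so the laboratory energy per nucleon is $v^2/2$. With $z=vt$, the undeflected centers are

$$x_a(z)=\tfrac a2\left[b\,\mathbf e_\perp+(z-L/2)\,\mathbf e\right],\qquad 0\le z\le L .$$

The impact parameter $b\ge0$ and the length $L>0$ are arbitrary and fixed. The final state is examined at $t=L/v$, when the nuclei have exchanged sides.

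### B. Theoretical model

Each orbital $\psi_l$ is a spinor on $\mathbb R^3$ with isospin $q\in\{n,p\}$. Summing over the orbitals of isospin $q$, put

$$\rho_q=\sum|\psi_l|^2,\qquad \tau_q=\sum|\nabla\psi_l|^2,\qquad \mathbf s_q=\sum\psi_l^\dagger\boldsymbol\sigma\psi_l,$$

$$\mathbf j_q=\sum{\rm Im}\,\psi_l^\dagger\nabla\psi_l,\qquad \mathbf J_q=\sum{\rm Im}\,\psi_l^\dagger(\nabla\times\boldsymbol\sigma)\psi_l .$$

We use the functional of Ref. [13], with equal nucleon masses and without pairing or Coulomb exchange:

$$E=\int\left[\tfrac12(\tau_n+\tau_p)+f(\rho_n,\rho_p)\right]+\frac{e_c^2}2\iint\frac{\rho_p(x)\rho_p(x')}{|x-x'|}+E_\nabla .$$

With $\rho=\rho_n+\rho_p$ and $\alpha>0$, the $t_0$ and $t_3$ terms give

$$f=\frac{b_0}2\rho^2-\frac{b_0'}2\sum_q\rho_q^2+\frac{b_3}3\rho^{\alpha+2}-\frac{b_3'}3\rho^\alpha\sum_q\rho_q^2 .$$

The $t_1$, $t_2$ and $W_0$ terms give

$$E_\nabla=\sum_{q,q'}\int\Big[\lambda\beta_{qq'}(\rho_q\tau_{q'}-\mathbf j_q\cdot\mathbf j_{q'})+\frac\lambda2\zeta_{qq'}\nabla\rho_q\cdot\nabla\rho_{q'}+\mu w_{qq'}(\nabla\rho_q\cdot\mathbf J_{q'}-\mathbf j_q\cdot\nabla\times\mathbf s_{q'})\Big],$$

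where $\beta_{qq'}=b_1-b_1'\delta_{qq'}$, $\zeta_{qq'}=b_2-b_2'\delta_{qq'}$ and $w_{qq'}=b_4+b_4'\delta_{qq'}$. The parameters $\lambda,\mu\in[0,1]$ are continuous versions of the switches in Ref. [1].

We assume that the matrices $\beta$ and $w$ are invertible. This holds for SV-bas, where $b_1\simeq51.9$ and $b_1'\simeq74.7$ MeV fm$^5$ and $b_4,b_4'>0$. The equations of motion are

$$i\partial_t\psi_l=\delta E/\delta\bar\psi_l .\tag{1}$$

### C. Initial state and measures of transparency

First, the bound states are specified.

**Assumption (B).** The pair $(\lambda,\mu)$ ranges over a compact set $\Lambda$. For each pair, nucleus $a$ has orthonormal stationary orbitals $\Phi_{a,l}$ with single-particle energies $\omega_{a,l}$. Their projector $\gamma_a$ is invariant under time reversal, and their densities $\rho^0_{a,n},\rho^0_{a,p}$ are positive almost everywhere. The orbitals have finite norm $\|\Phi\|_{H^5}+\||x|^2\Phi\|_{L^2}$ and depend continuously on $(\lambda,\mu)$ in this norm.

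Time reversal gives $\mathbf s=\mathbf j=0$ in each bound state. No stability or spherical symmetry is required.

Second, the initial orbitals are obtained by symmetric orthonormalization of $e^{iav\mathbf e\cdot x/2}\Phi_{a,l}(x-x_a(0))$.

Third, we measure the soliton property. Let $\Gamma$ be the projector on all orbitals at $t=L/v$. Let $\gamma_a^{\xi,k}$ be $\gamma_a$ translated by $\xi$ and boosted by $k$. The *soliton defect* is

$$\mathcal D_a=N_a-\sup\left\{{\rm Tr}\,\Gamma\gamma_a^{\xi,k}:\ \xi\in\mathbb R^3,\ |k-av\mathbf e/2|\le v/2\right\}.$$

It counts the nucleons missing from the best-placed copy of the bound state. Recoil and displacement cost nothing, and the restriction on $k$ keeps the two nuclei distinct.

Fourth, we define the phases. The partner density seen from nucleus $a$, and its thickness, are

$$\varrho_q(x,z)=\rho^0_{-a,q}\big(x+x_a(z)-x_{-a}(z)\big),\qquad T_q(x,z)=\int_0^z\varrho_q(x,z')\,dz' .$$

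Suppressing $a$, set on isospin $q$

$$\chi_0=\int_0^z\Big[\frac{\partial f}{\partial\rho_q}(\rho_a^0+\varrho)-\frac{\partial f}{\partial\rho_q}(\rho_a^0)+\delta_{qp}\,e_c^2\,|x|^{-1}*\varrho_p\Big]dz',$$

$$\chi_1=a\,\boldsymbol\sigma\cdot\big(\nabla(wT)_q\times\mathbf e\big),\qquad \chi_2=(\beta T)_q,$$

$$\chi=v^{-1}\chi_0+\mu\chi_1+\lambda v\chi_2 .\tag{2}$$

The $\chi_i$ are Hermitian, have two bounded derivatives, and vanish at infinity.

Finally, for a Hermitian one-body operator $Y$, with $\gamma=\gamma_a$ and $\hat p=-i\nabla$, define

$$\|Y\|_\gamma=\min_{\xi,k}\big\|(1-\gamma)(Y+k\cdot x-\xi\cdot\hat p)\gamma\big\|_{\rm HS},$$

where HS denotes the Hilbert–Schmidt norm. Its square is the variance of $Y$ in the bound state after recoil and displacement are removed. This seminorm comes from a real bilinear form $(\cdot,\cdot)_\gamma$. At $z=L$ put

$$K_i=\|\chi_i\|_\gamma^2\quad(i=0,1,2),\qquad K_{02}=(\chi_0,\chi_2)_\gamma .$$

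## III. Results

### A. Energy dependence of the soliton

Fix any $M>0$. We call $(v,\lambda,\mu)$ *admissible* if $(\lambda,\mu)\in\Lambda$ and

$$v\ge v_0,\qquad \lambda v\le M,\qquad \mu v\le M,$$

where $v_0$ is sufficiently large. Put

$$\varepsilon=1/v,\qquad \eta=v^{-1}+\mu+\lambda v .$$

The threshold $v_0$ and all constants in $O(\cdot)$ and $\lesssim$ depend only on $M$, $L$, $b$, the fixed force parameters and the family in (B).

**Theorem 1 (outgoing state).** *Assume (B). For admissible parameters, Eq. (1) has a unique solution on $[0,L/v]$ with $\psi\in L^\infty H^5$ and $\partial_t\psi\in L^\infty H^3$. In $L^2$,*

$$\psi_{a,l}(x,t)=e^{i(av\mathbf e\cdot x/2-v^2t/8-\omega_{a,l}t)}\,\big(e^{-i\chi}\Phi_{a,l}\big)\big(x-x_a(vt)\big)+O(\eta/v).\tag{3}$$

*If "fr" denotes the free flight of the two bound states, then*

$$\|\rho_q-\rho_q^{\rm fr}\|_{L^1}\lesssim\eta/v,\qquad \|\mathbf j_q-\mathbf j_q^{\rm fr}\|_{L^1}\lesssim\eta .\tag{4}$$

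**Theorem 2 (energy law).** *Under the same assumptions, each nucleus satisfies*

$$\boxed{\ \mathcal D_a=\frac{K_0}{v^2}+2K_{02}\lambda+K_2\lambda^2v^2+K_1\mu^2+O(\eta^3)\ }\tag{5}$$

*The numbers $K_0$, $K_1$, $K_2$ and $K_0K_2-K_{02}^2$ are strictly positive. There are constants $c,C>0$ such that, throughout the admissible range,*

$$c\,\eta^2\le\mathcal D_a\le C\eta^2 .\tag{6}$$

**Corollary 3 (soliton window).**

1. *If $\lambda=\mu=0$, then $\mathcal D_a=K_0v^{-2}+O(v^{-3})$ for all $v\ge v_0$. Transparency then improves without limit but is never exact.*

2. *Let $M\ge\max_\Lambda(K_0/K_2)^{1/4}$, let $\lambda>0$ be small, and let $\mu\le\sqrt\lambda$. Put $v_*=(K_0/K_2)^{1/4}\lambda^{-1/2}$. Every admissible $v$ with $\mathcal D_a(v)\le\mathcal D_a(v_*)$ satisfies $v=v_*[1+O(\lambda^{1/4})]$. The infimum over admissible velocities is*

$$\inf_v\mathcal D_a=2\lambda\left(\sqrt{K_0K_2}+K_{02}\right)+K_1\mu^2+O(\lambda^{3/2})>0 .\tag{7}$$

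3. *If $\lambda>0$ is small and $\mu\le\lambda$, then at $v=M/\lambda$ the defect exceeds a positive constant independent of $\lambda$. Yet the nucleon number in any region, and its momentum divided by $v$, differ from free flight only by $O(\lambda)$.*

The last statement shows that mass and momentum transparency rates, such as those of Ref. [1], can approach their ideal values while the nucleus is not a soliton.

For $^4$He, with one spatial orbital per isospin, the coefficients reduce to ordinary variances in those orbitals:

$$K_1=2\sum_q{\rm Var}_q\big(\nabla(wT)_q\times\mathbf e\big),\qquad K_2=2\min_k\sum_q{\rm Var}_q\big((\beta T)_q+k\cdot x\big).$$

The rest of this section proves these statements.

### B. Envelope equations

Write $\psi_{a,l}=e^{i(av\mathbf e\cdot x/2-v^2t/8)}\varphi_{a,l}$, and let $\rho_a,\mathbf j_a,\mathbf s_a$ be the densities of the envelopes $\varphi_a$. A boost by $k$ leaves $\rho$ and $\mathbf s$ unchanged and acts as

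$$\mathbf j\to\mathbf j+k\rho,\qquad \tau\to\tau+2k\cdot\mathbf j+k^2\rho,\qquad \mathbf J\to\mathbf J+k\times\mathbf s .$$

In $E_\nabla$, the velocity-dependent terms within one nucleus cancel by Galilean invariance [14]. Using $\int\rho\,k\cdot\nabla\times\mathbf s=\int\nabla\rho\cdot(k\times\mathbf s)$ for the remaining terms, we obtain the identity

$$E[\psi]=E[\varphi]+\sum_{a,q}\int\Big(\frac{av}2\mathbf e\cdot\mathbf j_{a,q}+\frac{v^2}8\rho_{a,q}\Big)+vG_1+v^2G_2,$$

$$G_1=\sum_{a,q}a\int\Big[2\lambda(\beta\rho_{-a})_q\,\mathbf e\cdot\mathbf j_{a,q}+\mu\,\mathbf s_{a,q}\cdot\big(\nabla(w\rho_{-a})_q\times\mathbf e\big)\Big],$$

$$G_2=\lambda\sum_q\int\rho_{+,q}(\beta\rho_-)_q .$$

Let $D=\partial_z+\frac a2\mathbf e\cdot\nabla$ on the components of nucleus $a$. Equation (1) becomes

$$iD\varphi=\mathcal V(\varphi)+\varepsilon\,\mathcal G(\varphi)+\varepsilon^2\mathcal R(\varphi),\tag{8}$$

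where

$$\mathcal V(\varphi)_a=\lambda v\,(\beta\rho_{-a})_q\varphi_a,\qquad \mathcal G=-\tfrac12\Delta\varphi+\mathcal N(\varphi)+v\frac{\delta G_1}{\delta\bar\varphi},\qquad \mathcal R=v\frac{\delta E_\nabla}{\delta\bar\varphi}.$$

Here $\mathcal N$ is the variation of the $f$ and Coulomb terms. The expressions $\mathcal V$, $v\,\delta G_1/\delta\bar\varphi$ and $\mathcal R$ are cubic. They contain zero, one and two derivatives respectively, and their coefficients are bounded for admissible parameters.

As a function of the orbital values, the $t_3$ part of $f$ is homogeneous of degree $4+2\alpha$ and smooth away from the origin. The local part of $\mathcal N$ is therefore $C^3$, and we use no further smoothness. For the Coulomb part we use Hardy's inequality in the form

$$\big\||x|^{-1}*(g_1\bar g_2)\big\|_{L^\infty}\le2\|g_1\|_{L^2}\|\nabla g_2\|_{L^2}.\tag{9}$$

### C. Approximate solution

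Let $\|g\|_{(m)}$ be the supremum over $z\in[0,L]$ of the $L^2_x$ norms of all derivatives in $(x,z)$ of order at most $m$. Sobolev embedding gives $\|gh\|_{(m)}\lesssim\|g\|_{(3)}\|h\|_{(m)}$ for $m=1,3$.

The equation $iDU^0=\mathcal V(U^0)$ transports the densities, so it is solved by

$$U^0_a=\big(e^{-i\lambda v\chi_2}\Phi_a\big)(x-x_a(z)),\qquad \|U^0\|_{(5)}\lesssim1 .$$

Define a corrector by the linear equation

$$iDU^1=\mathcal V'(U^0)U^1+\mathcal G(U^0),\qquad U^1|_{z=0}=0 .\tag{10}$$

The operator $\mathcal V'(U^0)$ contains no derivatives, and $\|\mathcal G(U^0)\|_{(3)}\lesssim1$. Gronwall's inequality bounds $U^1$ in $H^3$, and Eq. (10) then bounds its $z$ derivatives. Hence $\|U^1\|_{(3)}\lesssim1$.

**Evaluation.** Let $\Phi^{\rm fr}_a=\Phi_a(x-x_a(z))$. Since $\|U^0-\Phi^{\rm fr}\|_{H^2}\lesssim\lambda v$, the right side of Eq. (10) is $\mathcal G(\Phi^{\rm fr})+O(\lambda v)$ in $L^2$. Three facts evaluate this term:

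- The stationary equation gives $-\frac12\Delta\Phi_a+\mathcal N(\Phi_a)=\omega\Phi_a+O(\varepsilon)$, because $\lambda+\mu\lesssim\varepsilon$.
- The $\beta$ terms of $v\,\delta G_1/\delta\bar\varphi$ are $O(\lambda v)$.
- The term containing the partner's spin density vanishes.

Integration along the trajectory gives, in the moving frame,

$$U^1=-i(\omega z+\chi_0+\mu v\chi_1)\Phi+O(\lambda v+\varepsilon).$$

Expanding the $O(\varepsilon)$ part of the exponential, we find in $L^2$

$$U^0+\varepsilon U^1=e^{-i\omega t}e^{-i\chi}\Phi+O(\lambda+\varepsilon^2).\tag{11}$$

**Residual.** Let $\Pi$ be the Fourier projection on wave numbers at most $v$, and set $U=\Pi(U^0+\varepsilon U^1)$. The bounds $\|(1-\Pi)g\|_{(m)}\lesssim\varepsilon^2\|g\|_{(m+2)}$ and $\|\nabla\Pi g\|_{(m)}\lesssim v\|g\|_{(m)}$ give

$$\|U-U^0\|_{(3)}\lesssim\varepsilon,\qquad \|U-U^0-\varepsilon U^1\|_{(1)}\lesssim\varepsilon^2,\qquad \|\nabla U\|_{(3)}\lesssim1,\qquad \|\nabla^2U\|_{(3)}\lesssim v .\tag{12}$$

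The residual $\mathcal W=iDU-\mathcal V(U)-\varepsilon\mathcal G(U)-\varepsilon^2\mathcal R(U)$ equals

$$\begin{aligned}\mathcal W={}&-(1-\Pi)\big[\mathcal V(U^0)+\varepsilon\mathcal V'(U^0)U^1+\varepsilon\mathcal G(U^0)\big]\\&-\big[\mathcal V(U)-\mathcal V(U^0)-\varepsilon\mathcal V'(U^0)U^1\big]-\varepsilon\big[\mathcal G(U)-\mathcal G(U^0)\big]-\varepsilon^2\mathcal R(U).\end{aligned}$$

The first bracket is bounded in $\|\cdot\|_{(3)}$. The second is $\mathcal V'(U^0)(U-U^0-\varepsilon U^1)$ plus terms at least quadratic in $U-U^0$. On bounded sets, $\mathcal G$ and $\mathcal R$ are Lipschitz from $\|\cdot\|_{(3)}$ to $\|\cdot\|_{(1)}$. By Eq. (12), $\|\mathcal G(U)\|_{(3)}+\|\mathcal R(U)\|_{(3)}\lesssim v$. Therefore

$$\|\mathcal W\|_{(1)}\lesssim\varepsilon^2,\qquad \|\mathcal W\|_{(3)}\lesssim1 .\tag{13}$$

### D. Error estimate and proof of Theorem 1

A direct Sobolev estimate of the error would lose derivatives. We avoid this by differentiating in time, using the Hessian of the energy as a norm, and recovering spatial derivatives from the equation. Trading time derivatives for spatial ones is a classical device [15]. For Hamiltonian methods for quasilinear Schrödinger equations see also Ref. [16].

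**Rescaling.** Put $y=vx$, $s=vz$ and $u(y,s)=\varphi(x,z)$, so that $0\le s\le L/\varepsilon$. Norms in this subsection refer to $y$, and $\langle g,h\rangle={\rm Re}\int g^\dagger h$. Equation (8) reads

$$iu_s=\mathcal Au+\varepsilon F(u)+\varepsilon^2\mathcal N(u),\qquad \mathcal A=-\tfrac12\Delta-\tfrac{ia}2\mathbf e\cdot\nabla .\tag{14}$$

The Coulomb kernel in $\mathcal N$ is now $e_c^2\varepsilon^2/|y|$. The symbol of $\mathcal A+1$ is at least $(1+k^2)/4$.

The term $F$ is the variation of $\int P(u,\nabla u)$, where $P$ is a real quartic polynomial with bounded coefficients and at most two factors of $\nabla u$. This has two consequences.

**(a)** The real-linear operator $F'(u)$ is symmetric, and

$$|\langle F'(u)g,h\rangle|\lesssim\|u\|_{W^{1,\infty}}^2\|g\|_{H^1}\|h\|_{H^1}.$$

The same bound holds for $\partial_sF'(u)$, with one factor $u$ replaced by $u_s$.

**(b)** For $m=1,3$, the trilinear form defining $F$ is bounded into $H^m$ if each argument lies in $H^{m+2}$ or $W^{m+2,\infty}$, and at least one lies in $H^{m+2}$.

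Define

$$|||R|||=\|R\|_{H^5}+\|R_s\|_{H^3}+\|R_{ss}\|_{H^1},\qquad [g]=\|g\|_{H^3}+\|g_s\|_{H^1}+\|g_{ss}\|_{H^1}.$$

The rescaled $U$ has Fourier support in the unit ball. From $\|U\|_{(3)}\lesssim1$ and the Sobolev and Bernstein inequalities, $U$, $U_s$ and $U_{ss}$ are $O(1)$ in $W^{5,\infty}$ and $O(\varepsilon^{-3/2})$ in $H^5$. The first derivatives of $U$ are $O(1)$ in $L^6$. Its residual in Eq. (14) is $r=\varepsilon\mathcal W$, and Eq. (13) gives

$$[r]\lesssim\varepsilon\cdot\varepsilon^{-3/2}\big(\|\mathcal W\|_{(1)}+\varepsilon^2\|\mathcal W\|_{(3)}\big)\lesssim\varepsilon^{3/2}.$$

**Truncation.** Let $\Pi_n$, $n\ge1$, project on $|k|\le n$. Apply $\Pi_n$ to the right side of Eq. (14) and to its initial value. This gives an ordinary differential equation in $\Pi_nL^2$. For its solution $u$, the error $R=u-U$ obeys

$$iR_s=\mathcal AR+\Pi_n\big\{\varepsilon[F(u)-F(U)]+g\big\},\qquad g=\varepsilon^2[\mathcal N(u)-\mathcal N(U)]-r .\tag{15}$$

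We estimate $R$, uniformly in $n$, as long as $|||R|||\le1$. Then $u$ and $u_s$ are bounded in $W^{1,\infty}$.

**Terms without derivatives.** The norm $[\,\cdot\,]$ involves at most three derivatives, at most two of them in $s$. For the local part of $\mathcal N$, the chain rule gives two kinds of terms.

- Terms with at most two derivatives of $\mathcal N$ contribute $O(|||R|||)$ to the difference, since those derivatives are locally Lipschitz.
- Terms $\mathcal N'''(u)[\partial u,\partial u,\partial u]$, and their counterparts with $U$, are each $O(1)$ in $L^2$ by the $L^6$ bound.

Each Coulomb term has the form $\varepsilon^2\big(|y|^{-1}*(g_1\bar g_2)\big)g_3$, where one factor comes from $R$. One of $g_1,g_2$ carries at most one derivative. By Eq. (9), the term is $O(\varepsilon^2\varepsilon^{-3}|||R|||)$ in $L^2$. Altogether,

$$[g]\lesssim\varepsilon|||R|||+\varepsilon^{3/2}.\tag{16}$$

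**Energy.** Set $\mathcal L=\mathcal A+\varepsilon\Pi_nF'(u)\Pi_n$ and

$$\mathcal E=\|R\|_{H^1}^2+\|R_s\|_{H^1}^2+\langle(\mathcal L+1)R_{ss},R_{ss}\rangle .$$

By (a), the last term is comparable to $\|R_{ss}\|_{H^1}^2$ for small $\varepsilon$. Solve the $s$ derivative of Eq. (15) for $\mathcal AR_s$, and Eq. (15) itself for $\mathcal AR$. Ellipticity, (b) and Eq. (16) give $|||R|||\lesssim\mathcal E^{1/2}+\varepsilon|||R|||+\varepsilon^{3/2}$. Hence

$$|||R|||\lesssim\mathcal E^{1/2}+\varepsilon^{3/2}.\tag{17}$$

By (b), $F(u)-F(U)$ and its first $s$ derivative are $O(|||R|||)$ in $H^1$. Since $\mathcal A$ generates a unitary group on $H^1$, the first two terms of $\mathcal E$ have derivative $O(\varepsilon|||R|||^2+[g]\,|||R|||)$.

Differentiating Eq. (15) twice gives $i\partial_sR_{ss}=\mathcal LR_{ss}+\Pi_nS$, where

$$S=\varepsilon\big(F'(u)-F'(U)\big)U_{ss}+\varepsilon\big(F''(u)[u_s,u_s]-F''(U)[U_s,U_s]\big)+g_{ss}.$$

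Again by (b), $\|S\|_{H^1}\lesssim\varepsilon|||R|||+[g]$. The term that would lose derivatives vanishes, because $\langle\mathcal LR_{ss},i\mathcal LR_{ss}\rangle=0$. What remains is

$$\begin{aligned}\frac d{ds}\langle(\mathcal L+1)R_{ss},R_{ss}\rangle={}&\varepsilon\langle\partial_sF'(u)\,R_{ss},R_{ss}\rangle+2\varepsilon\langle iR_{ss},F'(u)R_{ss}\rangle\\&-2\langle(\mathcal L+1)R_{ss},i\Pi_nS\rangle .\end{aligned}$$

Using (a) and Eqs. (16) and (17), we conclude that

$$d\mathcal E/ds\le C(\varepsilon\mathcal E+\varepsilon^2).\tag{18}$$

**Initial value.** Five integrations by parts show that the overlaps between the two sets of boosted orbitals are $O(\varepsilon^5)$. Orthonormalization and the cutoff $\Pi$ therefore give $\|R(0)\|_{H^5}\lesssim\varepsilon^{5-3/2}$. Equation (15) and its first derivative then give, in turn, $\|R_s(0)\|_{H^3}\lesssim\varepsilon^{3/2}$ and $\|R_{ss}(0)\|_{H^1}\lesssim\varepsilon^{3/2}$.

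Equations (17) and (18) now imply

$$|||R|||\lesssim\varepsilon^{1/2}\qquad(0\le s\le L/\varepsilon).$$

For large $v_0$ this improves the assumed bound $|||R|||\le1$. By continuity, the truncated solution exists and satisfies this estimate on the whole interval.

**Existence and uniqueness.** As $n\to\infty$, a subsequence converges in $C([0,L/\varepsilon];H^4_{\rm loc})$ by the Arzelà–Ascoli and Rellich theorems. The limit solves Eq. (14) and keeps the bounds. The Coulomb term passes to the limit because the densities are bounded in $L^1\cap L^\infty$.

The difference $\delta$ of two solutions $u,u'$ obeys

$$i\delta_s=\bar{\mathcal L}\delta+\varepsilon^2[\mathcal N(u)-\mathcal N(u')],\qquad \bar{\mathcal L}=\mathcal A+\varepsilon\int_0^1F'(u'+\theta\delta)\,d\theta .$$

Near a time at which the solutions agree, $\bar{\mathcal L}+1$ is coercive, and $\mathcal N$ is Lipschitz in $H^1$. The energy identity above, applied to $\langle(\bar{\mathcal L}+1)\delta,\delta\rangle$, gives $\delta=0$. This proves uniqueness. Orthonormality is conserved because all orbitals of one isospin evolve with the same symmetric Hamiltonian.

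**Return to the original variables.** We have shown that

$$\|\varphi-U\|_{L^2_x}\lesssim\varepsilon^2,\qquad \|\nabla(\varphi-U)\|_{L^2_x}\lesssim\varepsilon .$$

With Eqs. (11) and (12), this proves Eq. (3). The matrix $e^{-i\chi}$ is pointwise unitary, which gives the density bound in Eq. (4). The current is $\sum_a(\frac{av}2\mathbf e\rho_a+\mathbf j_a)$. Since $\varphi=\Phi^{\rm fr}+O(\eta)$ in $H^1$ and $\Phi^{\rm fr}$ carries no current, $\|\mathbf j_a\|_{L^1}\lesssim\eta$. This completes the proof of Theorem 1. ∎

### E. Proof of Theorem 2 and Corollary 3

**Reduction to one nucleus.** Write $\Gamma=\Gamma_++\Gamma_-$. In the definition of $\mathcal D_a$, the trial state and the partner differ in velocity by at least $v/2$. Equation (3) and two integrations by parts show that their orbital overlaps are $O(\eta/v)$. Thus ${\rm Tr}\,\Gamma_{-a}\gamma_a^{\xi,k}=O(\eta^2/v^2)$.

For projectors $\gamma',\gamma''$ of rank $N_a$, we have $N_a-{\rm Tr}\,\gamma'\gamma''=\frac12\|\gamma'-\gamma''\|_{\rm HS}^2$. Passing to the moving frame gives

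$$\sqrt{\mathcal D_a}=d(\chi)+O(\eta/v),\qquad d(\chi)=\inf_{\xi,k}\frac1{\sqrt2}\big\|e^{-i\chi}\gamma e^{i\chi}-\gamma^{\xi,k}\big\|_{\rm HS}.\tag{19}$$

We have dropped the restriction on $k$, since boosts with $|k|>v/2$ give overlaps $O(v^{-2})$ by the same integration by parts.

**Two properties of the bound state.**

**(i)** If a spin-independent $C^1$ function $Y_q(x)$ commutes with $\gamma$, then each $Y_q$ is constant. Indeed, $[Y_q(x)-Y_q(x')]\gamma_q(x,x')=0$. Taking the spin trace and differentiating at $x=x'$ gives $\rho^0_{a,q}\nabla Y_q=0$.

**(ii)** If $Y$ is a matrix-valued function and $Y-\xi\cdot\hat p$ commutes with $\gamma$, then $\xi=0$. Indeed, the trace of the commutator kernel at $x=x'$ gives $\xi\cdot\nabla\rho_a^0=0$, and the density is integrable.

**Expansion.** Put $h=|\xi|+|k|$. By (B),

$$\gamma^{\xi,k}=\gamma+i[k\cdot x-\xi\cdot\hat p,\gamma]+O(h^2).$$

The linear term is injective in $(\xi,k)$ by (ii) and (i). Also, $\gamma^{\xi,k}=\gamma$ forces $\xi=0$ by comparison of densities, and then $k=0$ by (i). Finally, ${\rm Tr}\,\gamma\gamma^{\xi,k}\to0$ as $h\to\infty$. Compactness of $\Lambda$ therefore gives

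$$\|\gamma^{\xi,k}-\gamma\|_{\rm HS}\ge c\min(1,h).$$

Since $\|\chi\|_{L^\infty}\lesssim\eta$, for small $\eta$ only $h\lesssim\eta$ matters in Eq. (19) and in the definition of $\|\chi\|_\gamma$. Now use

$$e^{-i\chi}\gamma e^{i\chi}=\gamma-i[\chi,\gamma]+O(\eta^2),\qquad \|[Y,\gamma]\|_{\rm HS}^2=2\|(1-\gamma)Y\gamma\|_{\rm HS}^2 .$$

These give

$$\sqrt{\mathcal D_a}=\|\chi\|_\gamma+O(\eta^2).\tag{20}$$

If $\eta$ is not small, Eq. (20) holds trivially, because both sides are bounded.

The operators $\chi_0$, $\chi_2$ and $x$ are even under time reversal, whereas $\chi_1$ and $\hat p$ are odd. For even $Y$ and odd $Y'$, time reversal shows that ${\rm Tr}\,\gamma Y(1-\gamma)Y'$ is purely imaginary. The minimizations over $k$ and $\xi$ thus separate:

$$\|\chi\|_\gamma^2=\big\|v^{-1}\chi_0+\lambda v\chi_2\big\|_\gamma^2+\mu^2\|\chi_1\|_\gamma^2 .\tag{21}$$

Squaring Eq. (20) proves Eq. (5).

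**Positivity.** Suppose that $\|c_0\chi_0+c_2\chi_2\|_\gamma=0$. By (ii) and (i), $c_0\chi_0+c_2\chi_2$ is affine on each isospin. It vanishes at infinity, so it is zero.

The function $\chi_2$ and the nuclear part of $\chi_0$ lie in $L^2$. The Coulomb part of $\chi_0$ does not, since it is at least $c/|x|$ at large distance. Hence $c_0=0$. Then $c_2=0$, because $\beta$ is invertible and $T\ne0$. This proves $K_0,K_2>0$ and $K_0K_2>K_{02}^2$.

Suppose next that $K_1=0$. By time reversal and (ii), $\chi_1$ commutes with $\gamma$. So does its square, which is the spin-independent function $|\nabla(wT)_q\times\mathbf e|^2$. By (i) and decay at infinity, this function is zero. Thus $wT$ does not depend on the transverse coordinates. Since $wT\in L^2$, it vanishes, which is impossible. Hence $K_1>0$.

These lower bounds are uniform on $\Lambda$ by continuity and compactness.

**Two-sided bound.** The upper bound in Eq. (6) follows from Eq. (20). Positivity and Eq. (21) give $\|\chi\|_\gamma\ge c\eta$, so Eq. (20) also gives the lower bound when $\eta$ is below a fixed small $\eta_0$.

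If $\eta\ge\eta_0$ and $v_0$ is large, then $\kappa=\lambda v$ lies in $[\eta_0/2,M]$. Equation (19) gives $\sqrt{\mathcal D_a}=d(\kappa\chi_2)+O(\varepsilon)$.

If $d(\kappa\chi_2)$ were zero, the infimum would be attained, since the overlaps vanish as $h\to\infty$. Comparison of densities would give $\xi=0$. By (i), $e^{i(\kappa\chi_2+k\cdot x)}$ would be constant on each isospin, forcing $\chi_2=0$. So $d(\kappa\chi_2)$ is positive. It is continuous, and hence bounded below on $[\eta_0/2,M]\times\Lambda$. This completes the proof of Theorem 2. ∎

**Proof of Corollary 3.** Part 1 is Eq. (5). Part 3 follows from Eqs. (4) and (6).

For part 2, $v_*$ is admissible for small $\lambda$, and $\mathcal D_a(v_*)\lesssim\lambda$. By Eq. (6), $\mathcal D_a(v)\le\mathcal D_a(v_*)$ forces $\eta\lesssim\sqrt\lambda$. For such $v$, Eq. (5) becomes

$$\mathcal D_a=2\lambda\left(\sqrt{K_0K_2}+K_{02}\right)+K_1\mu^2+\Big(\frac{\sqrt{K_0}}v-\sqrt{K_2}\,\lambda v\Big)^2+O(\lambda^{3/2}).$$

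The squared bracket vanishes at $v_*$, which gives Eq. (7). It is $O(\lambda^{3/2})$ whenever $\mathcal D_a(v)\le\mathcal D_a(v_*)$, which gives $v/v_*=1+O(\lambda^{1/4})$. ∎

## IV. Conclusion

The energy-dependent existence of nuclear solitons, suggested numerically in Refs. [1–3], has been proved for fast collisions with weak gradient forces. Each part of the force has its own energy dependence.

- The momentum-independent force gives a defect inversely proportional to the incident energy. It suppresses the soliton on the lower side of the window, and alone it produces no upper side.
- The momentum-dependent force gives a defect that grows linearly with the energy and eventually becomes of order one. It closes the window.
- The spin-orbit force gives an energy-independent defect. Time reversal prevents it from interfering with the other two contributions at leading order.

The transparent incident energy proposed in Ref. [1] therefore exists as an optimum, at laboratory energy per nucleon $\sqrt{K_0/K_2}/(2\lambda)$ to leading order. The transparency there is not exact, and Eq. (7) gives the remaining loss.

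Several effects lie outside these results. The constants in the error bounds have not been evaluated, so no numerical accuracy is claimed for SV-bas at full strength, $\lambda=\mu=1$. The existence of the bound states is assumed. Fusion at low velocity and evaporation long after the collision are not treated. Finally, the theorems concern the nonrelativistic mean-field equations, whereas real nuclei at high energy are also affected by nucleon-nucleon collisions and relativity.
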